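\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

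\title[Quasilinear Maxwell equations with absorbing boundaries]
{A short proof of local wellposedness for quasilinear Maxwell equations with absorbing boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnaubelt and Spitz proved that the quasilinear Maxwell system with absorbing boundary conditions is locally
wellposed in $\cH^m$ for $m\ge3$, with a blow-up criterion in the Lipschitz norm and continuous dependence on
the data. We give a short self-contained proof of their theorem. It rests on one apriori inequality and on a
regularity theorem for the linear problem with constant impedance. The problem is not localized, and neither
coefficients nor data are smoothed. For nonlinear boundary laws the argument gives more: the smallness
assumption is replaced by positivity of the differential conductivity of the boundary.
\end{abstract}

\maketitle

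\section{Introduction}\label{sec:intro}

Electromagnetic fields in a medium with an instantaneous nonlinear response obey a quasilinear symmetric
hyperbolic system. In the absence of boundaries, Kato's theorem \cite{Ka} solves such systems in $\cH^m(\RR^3)$
for $m\ge3$. Every spatial boundary is characteristic for the Maxwell operator, and the general theory of
characteristic problems \cite{Gu,Se} needs far more regular data and loses normal derivatives. Spitz
\cite{Sp1,Sp2} showed that no such loss occurs at a perfect conductor.

For absorbing boundaries, linear regularity was studied in \cite{MO,CE}, and nonlinear solutions in $\cH^3$ were
constructed in \cite{PZ}. The complete local theory is Theorem~6.4 of Schnaubelt and Spitz \cite{SS}. It underlies
the decay results in \cite{PS,NS}. The article \cite{SS} has 44 pages, and it takes the normal regularity, much
of the localization and substantial parts of the nonlinear arguments from \cite{Sp0,Sp1,Sp2}. We are not aware
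of another proof. The purpose of this note is to give a short one that uses no result of these papers.

The system in question is
\begin{equation}\label{eq:maxwell0}
\begin{aligned}
\partial_t\theta_e(E,H)&=\curl H-\sigma_e(E,H)E-J_0,\qquad \partial_t\theta_m(E,H)=-\curl E &&\text{in } G,\\
H\times\nu&=\nu\times\big(\zeta\,(E\times\nu)\big)+g &&\text{on } \Sigma=\partial G,
\end{aligned}
\end{equation}
with prescribed initial fields. The derivative of $\theta=(\theta_e,\theta_m)$ with respect to the fields is
symmetric and positive definite. The boundary conductivity $\zeta$ is positive definite and depends either on
$(t,x)$ or on $(x,E\times\nu)$. For compatible data in $\cH^m$, $m\ge3$, Theorem~\ref{thm:lwp} states that
\begin{enumerate}
\item[(1)] there is a unique maximal solution, whose tangential traces also have $m$ derivatives,
\item[(2)] it persists while it stays Lipschitz and the material laws do not degenerate,
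\item[(3)] the flow map is continuous at level $m$ and Lipschitz at level $m-1$.
\end{enumerate}
For a nonlinear boundary law it is assumed in \cite{SS} that $|\xi|\,|\partial_\xi\zeta|$ is small for the relevant
values of $\xi=E\times\nu$. We only need that $\partial_\xi(\zeta\xi)$ is positive definite there. This is implied by
smallness (Remark~\ref{rem:compare}), and it holds for fields of any size if, say, $\zeta=(1+|\xi|^2)I$. Conditions on
the linearized boundary operator are customary for noncharacteristic problems \cite[Chapter~11]{BGS}, and monotone
boundary laws were treated for linear media in \cite{ELN}.

Three observations shorten the proof. First, a pointwise identity expresses the gradient through the curl, a
weighted divergence and three global tangential vector fields. It leads to an apriori inequality that involves
only the Lipschitz norm of the coefficient, and this inequality gives all higher order bounds in the paper.
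Second, the linear problem has to be solved only for the condition $H\times\nu=\lambda E_\tau+g$ with a constant
$\lambda$. For large $\lambda$ the actual boundary law is a strictly contractive perturbation of this one. Third, flows
tangent to $\Sigma$ preserve the form of the Maxwell equations. Tangential regularity thus follows from
difference quotients, and normal regularity from an explicit formula. As the coefficients are never approximated,
the compatibility conditions never have to be repaired.

Most individual devices are known. Recovering normal derivatives from the divergence, and solving for $\partial_tu$
before integrating in time, are ideas from \cite{Sp1} and \cite{SS}. The $L^2$ theory follows Friedrichs
\cite{Fr}, see also \cite{Ra}. Difference quotients go back to Nirenberg \cite{Ni}, and the covariance of the curl
is a familiar tool in regularity theory, see e.g.\ \cite{AC}. The contraction at the boundary is Zarantonello's
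argument \cite{Za} for strongly monotone maps. Combining high norm bounds with low norm contraction is Kato's
scheme \cite{Ka}. Our proof of continuous dependence compares with a regularized solution, in the spirit of
\cite{BS}, but regularizes in time only.

Section~\ref{sec:aux} contains the assumptions and some calculus. The linear problem is estimated in
Section~\ref{sec:est} and solved in Section~\ref{sec:lin}. Local solutions are constructed in
Section~\ref{sec:local}, and the main theorem is stated and proved in Section~\ref{sec:lwp}.

\section{Notation and auxiliary results}\label{sec:aux}

We fix an integer $m\ge3$ and an open convex set $\cU\subseteq\RR^6$. The open set $G\subseteq\RR^3$ either has a
compact boundary $\Sigma$ of class $C^{m+2}$ or is a half-space, and $\nu$ is its outer unit normal. The initial time
is $0$. We put $J=(0,T)$, $\Omega=J\times G$ and $\Gamma=J\times\Sigma$, and write $\Omega_t$, $\Gamma_t$ if $T$ is replaced by
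$t$. Constants may always depend on $G$, $m$, the material laws and an upper bound for $T$.

We write $\cH^k=W^{k,2}$, and $\partial^\alpha$ with $\alpha\in\NN_0^4$ includes time derivatives. Fields are denoted by
$u=(E,H)$ or $v=(v^1,v^2)$. On $\Sigma$ let $\pi$ be the projection onto the tangent plane and
$u_\tau=\pi u=(E_\tau,H_\tau)$. We set
\[
|u(t)|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha u(t)\|_{L^2(G)}^2,\qquad
\|u\|_{G^k_\Sigma}^2=\sup_{t\in J}|u(t)|_k^2+\|u_\tau\|_{\cH^k(\Gamma)}^2,
\]
\[
G^k=\bigcap\nolimits_{j=0}^kC^j(\ol J,\cH^{k-j}(G)),\qquad
\tilde G^k=\bigcap\nolimits_{j=0}^kW^{j,\infty}(J,\cH^{k-j}(G)).
\]
The subspaces $G^k_\Sigma$ and $\tilde G^k_\Sigma$ are defined by the condition $u_\tau\in\cH^k(\Gamma)$. Boundary data
$g$ are always tangential.

With $Mu=(-\curl H,\curl E)$ and $\chi=\partial_u\theta$, the system \eqref{eq:maxwell0} is a special case of
\begin{equation}\label{eq:maxwell}
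\begin{aligned}
\cL(u)&:=\chi(u)\partial_tu+Mu+\sigma(u)u=f &&\text{on }\Omega,\\
\cB(u)&:=H\times\nu-\nu\times\big(\zeta\,(E\times\nu)\big)=g &&\text{on }\Gamma,\qquad\qquad u(0)=u_0.
\end{aligned}
\end{equation}
Our assumptions are those of \cite{SS}. The matrix functions $\chi$ and $\sigma$ are $C^m$ on $G\times\cU$, their
derivatives up to order $m$ are bounded on $G\times K$ for compact $K\subseteq\cU$, and $\chi=\chi^T\ge\eta I$ for some
$\eta>0$. The matrix $\zeta\ge\eta I$ preserves the tangent planes and satisfies one of two conditions.
\begin{enumerate}
\item[(lin)] $\zeta=\zeta(t,x)\in W^{1,\infty}(\RR_+\times\Sigma)$, and its derivatives of orders $1,\dots,m$ belong to
$L^\infty(\RR_+,L^2(\Sigma))$.
\item[(nl)] $\zeta=\zeta(x,E\times\nu)$ is a $C^m$ function of $(x,u)\in\Sigma\times\cU$ whose derivatives up to order $m$
are bounded on $\Sigma\times K$ for compact $K\subseteq\cU$.
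\end{enumerate}
A \emph{solution} on $[0,T]$ is a function in $G^m_\Sigma$ that satisfies \eqref{eq:maxwell} and takes values in a
compact subset of $\cU$. The linearized operators at $u$ are
\[
L_u=\chi(u)\partial_t+M,\qquad B_uv=v^2\times\nu-\beta_uv^1_\tau,\qquad
\beta_uh=\nu\times\big(\partial_\xi(\zeta\xi)|_{\xi=E\times\nu}\,(h\times\nu)\big).
\]
In case (nl) we define, for a state $u=(E,H)$ on $G$,
\begin{equation}\label{def:mu}
\mu(u)=\inf\big\{\partial_\xi(\zeta(x,\xi)\xi)h\cdot h\;\big|\;x\in\Sigma,\ \xi=E(x)\times\nu(x),\ h\perp\nu(x),\ |h|=1\big\},
\end{equation}
and in case (lin) we set $\mu(u)=\eta$. Then $\beta_uh\cdot h\ge\mu(u)|h|^2$ for tangential $h$. On states with values
in a compact convex set $K\subseteq\cU$, both $\beta_u$ and $\mu(u)$ are Lipschitz in $u$ for the supremum norm. A solution is
\emph{admissible} if $\inf_t\mu(u(t))>0$. This is automatic in case (lin).

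We recall two facts about the curl. An orientation preserving $C^2$ diffeomorphism $\Phi$ satisfies
\begin{equation}\label{eq:pull}
\curl\big(D\Phi^T\,E\circ\Phi\big)=\det(D\Phi)\,(D\Phi)^{-1}(\curl E)\circ\Phi .
\end{equation}
Fields in $\cH(\curl)$ have tangential traces in $\cH^{-1/2}(\Sigma)$, see \cite[Chapter~3]{Mo} for both facts. If the
traces of $E,H\in\cH(\curl)$ lie in $L^2(\Sigma)$, then
\begin{equation}\label{eq:green}
\int_GMu\cdot u=\int_\Sigma E_\tau\cdot(H\times\nu).
\end{equation}
This follows from the density of smooth fields \cite{SP}. (Alternatively, a partition of unity and \eqref{eq:pull}
reduce it to $\{x_3>0\}$. After convolution in $(x_1,x_2)$, all derivatives that occur in the integration by parts
are in $L^2$.)

Extend $\nu$ to a field $n\in C_b^{m+1}(\RR^3)$ which is compactly supported or constant. The fields $X_i=e_i-n_in$,
$i\in\{1,2,3\}$, span the tangent plane at each point of $\Sigma$. We put $Z_i=X_i\cdot\nabla$ and $Z_0=\partial_t$, acting on each
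component, and $Z^I=Z_{i_1}\cdots Z_{i_l}$ for a word $I$ of length $|I|=l$. The expression
$\sum_{|I|\le k}\|Z^Ih\|_{L^2(\Gamma_t)}$ is an equivalent norm on $\cH^k(\Gamma_t)$. For $u\in\cH^k(\Omega)$ with
$u_\tau\in\cH^k(\Gamma)$ and $|I|\le k$ we set
\begin{equation}\label{def:trace}
(Z^Iu)_\tau=Z^I(u_\tau)-[Z^I,\pi]u,\qquad [u]_{k,t}^2=\sum_{|I|\le k}\|(Z^IE)_\tau\|_{L^2(\Gamma_t)}^2 .
\end{equation}
The commutator has order less than $k$, so its norm in $L^2(\Sigma)$ at time $t$ is at most $c|u(t)|_k$.

Let $v_{(j)}=(v^1_j,v^2_j)\in\RR^2$. We use the operators $\Div v=(\ddiv v^1,\ddiv v^2)$ and
$\Div_Av=\sum_{j=1}^3(A\partial_jv)_{(j)}$, where $A$ is a $6\times6$ matrix. Apart from \eqref{eq:pull} and
\eqref{eq:green}, the structure of $M$ enters through $\Div M=0$ and the next lemma.

\begin{lem}\label{lem:alg}
There is a smooth matrix function $P$ of $n\in\RR^3$ and $A=A^T>0$ such that
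\[
\nabla v=P(n,A)\,(Z_1v,Z_2v,Z_3v,Mv,\Div_Av).
\]
\end{lem}
\begin{proof}
The tuple on the right equals $\Theta\nabla v$ for a matrix $\Theta$ that is polynomial in $(n,A)$. If $\Theta$ is injective, we
can take $P=(\Theta^T\Theta)^{-1}\Theta^T$. So let the tuple vanish at a point. Then $\partial_iv=n_ip$ with $p=(n\cdot\nabla)v$, and
we are done if $n=0$. Otherwise $Mv=0$ gives $n\times p^1=n\times p^2=0$, so that $p=(a_1n,a_2n)$ for some $a\in\RR^2$.
Hence $Ap\cdot p=a\cdot\Div_Av=0$ and $p=0$.
\end{proof}

We turn to products. For integers $l\ge2$ and $p,q\ge0$ with $p+q\le l$, the inequalities of H\"older and Sobolev give
\begin{equation}\label{est:prod}
\|vw\|_{\cH^{l-p-q}(G)}\le c\,\|v\|_{\cH^{l-p}(G)}\|w\|_{\cH^{l-q}(G)}.
\end{equation}
Since $G$ may be unbounded, coefficients are measured in the uniformly local norms
$\|a\|_{\cH^k_\ul}=\sup_y\|\psi(\cdot-y)a\|_{\cH^k(G)}$, where $\psi\in C_c^\infty(\RR^3)$ equals $1$ on the unit ball. In
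\eqref{est:prod} one may put the subscript $\ul$ on one factor, or on all three norms. Let $F^k$ be the space of
functions $a$ with $\partial_t^ja\in L^\infty(J,\cH^{k-j}_\ul)$ for $j\le k$. Then $F^m\subseteq W^{1,\infty}(\Omega)$, and
\eqref{est:prod} implies
\begin{equation}\label{est:mult}
\begin{aligned}
|(av)(t)|_k&\le c\,\|a\|_{F^l}|v(t)|_k &&\text{if } l\ge\max\{k,2\},\\
\|[\partial^\alpha,a]\partial_tv(t)\|_{L^2(G)}&\le c\,\|a\|_{F^m}|v(t)|_k &&\text{if } |\alpha|\le k\le m.
\end{aligned}
\end{equation}
Moreover, let $\phi$ be $C^k$ with bounded derivatives on $G\times K$, where $k\le m$, and let $a\in F^m$ take values in
$K$. By the chain rule, $\phi(\cdot,a)$ is then bounded in $F^k$ in terms of $\|a\|_{F^m}$. We also need Moser's inequality
\begin{equation}\label{est:moser}
\|\partial^{\gamma_1}w_{l_1}\cdots\partial^{\gamma_j}w_{l_j}\|_{L^2(\Omega)}\le c\,\|w\|_{L^\infty(\Omega)}^{j-1}\|w\|_{\cH^l(\Omega)}
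\qquad\text{if } \textstyle\sum_i|\gamma_i|\le l.
\end{equation}
It follows by extension from the whole space version \cite[Section~13.3]{Ta}, and here $c$ also depends on a positive
lower bound for $T$.

For $|\alpha|,|I|\le m$ we define remainders $Q_\alpha$ and $S_I$ by
\begin{equation}\label{eq:chain}
L_u\partial^\alpha u=\partial^\alpha\cL(u)+Q_\alpha(u),\qquad B_uZ^Iu=Z^I\cB(u)+S_I(u).
\end{equation}
The second formula is meaningful for $u\in\tilde G^m_\Sigma$ because $\cB(u)$ depends on $u_\tau$ only. Let $\cR_k(u)$ be
the family of all remainders with $|\alpha|,|I|\le k$. At a fixed time it is measured in the norm $\|\cdot\|$ of the
corresponding product of spaces $L^2(G)$ and $L^2(\Sigma)$.

\begin{lem}\label{lem:rem}
Let $u,v\in\tilde G^m_\Sigma$ take values in a compact convex set $K\subseteq\cU$. In {\rm(a)} and {\rm(b)} assume that
$|u(t)|_m,|v(t)|_m\le R$ on $J$, and let $C=C(K,R)$.
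\begin{enumerate}
\item[(a)] $\|\cR_m(u)(t)\|\le C$ and $\|(\cR_{m-1}(v)-\cR_{m-1}(u))(t)\|\le C\,|(v-u)(t)|_{m-1}$.
\item[(b)] There is a function $\omega$ with $\omega(0+)=0$, not depending on $v$ and $t$, such that
\[\|\cR_m(v)-\cR_m(u)\|_{L^2(0,t)}\le C\,\|v-u\|_{\cH^m(\Omega_t)}+\omega(\|v-u\|_{L^\infty(\Omega_t)}).\]
Here $v$ only has to be defined on $\Omega_t$.
\item[(c)] If $\|u\|_{W^{1,\infty}(\Omega)}\le\rho$ and $T\ge T_1>0$, then
$\|\cR_m(u)\|_{L^2(J)}\le C(K,\rho,T_1)\|u\|_{\cH^m(\Omega)}$.
\end{enumerate}
In case {\rm(lin)} the map $S_I$ is linear, and for $|I|\le k\le m$ and all $u$ as in \eqref{def:trace} we have
\begin{equation}\label{est:S-lin}
\|S_I(u)(t)\|_{L^2(\Sigma)}\le C\,|u(t)|_k.
\end{equation}
\end{lem}
\begin{proof}
1) In case (lin), $S_I(u)$ is a sum of terms $Z^{I'}\zeta\,Z^{I''}u$ with bounded coefficients, where $|I''|\le k-1$ and
$|I'|+|I''|\le k$. If $|I'|\le1$, the first factor is bounded and we use the trace theorem. Otherwise the first factor
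is in $L^2(\Sigma)$, and the second is bounded by $c|u(t)|_k$ as $|I''|\le k-2$. This shows \eqref{est:S-lin}, and hence
the claims about $S_I$ in this case.

2) Call $\Pi(u)=\partial^{\gamma_1}u_{l_1}\cdots\partial^{\gamma_j}u_{l_j}$, $j\ge1$, a monomial of class $k$ if all $|\gamma_i|\le k$ and
$\sum_i|\gamma_i|\le k+1$. Let $k\in\{m-1,m\}$ and $|\alpha|,|I|\le k$. The chain rule writes $Q_\alpha(u)$ as a sum of terms
$\phi(x,u)\Pi(u)$ with $\Pi$ of class $k$. Here $\phi$ is continuous and bounded for $u\in K$, and it is Lipschitz in $u$ if
$k=m-1$. In case (nl) the same is true for $S_I(u)$ with $\Pi$ of class $k-1$. Indeed, the only term of top order has been
removed, and every term contains a factor $\partial^\gamma u$ since $\cB$ has the form $c(x,u)u$. The norm of such a $\Pi$ in
$L^2(\Sigma)$ is controlled by those of $\Pi$ and $\nabla\Pi$ in $L^2(G)$, and thus by monomials of class $k$. The same applies to
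differences.

3) A monomial of class $k$ satisfies
\[
\textstyle\sum_i(|\gamma_i|-1)_+\le k-1\qquad\text{and}\qquad|\gamma_1|+\sum_{i>1}(|\gamma_i|-1)_+\le k,
\]
for any ordering of its factors. Using \eqref{est:prod} with $l=m-1$, and the first inequality for $k=m$ or the second for
$k=m-1$, we obtain
\[
\|\Pi(u)(t)\|_{L^2(G)}\le C,\qquad\|(\Pi(v)-\Pi(u))(t)\|_{L^2(G)}\le C\,|(v-u)(t)|_k.
\]
It remains to treat $(\phi(v)-\phi(u))\Pi(u)$. For (a) we use $\|(v-u)(t)\|_\infty\le c|(v-u)(t)|_2$. For (b) let $\omega(\delta)$ be
the sum of the $L^2$ norms, on $\Omega$ or $\Gamma$, of the functions
\[
|\Pi(u)|\,\sup\{|\phi(x,y)-\phi(x,u)|\;|\;y\in K,\ |y-u|\le\delta\}.
\]
It tends to $0$ by dominated convergence. Finally, (c) is \eqref{est:moser} with $w=(u,\partial u)$ and $l=m-1$.
\end{proof}

The equation determines the time derivatives of a solution at $t=0$. The extension in part (b) below is the classical one
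from \cite[Theorem~2.5.7]{Ho}, which is also used in \cite{SS}.

\begin{lem}\label{lem:jets}
{\rm(a)} Let $f\in\cH^m(\Omega)$, and let $u_0\in\cH^m(G)$ take values in a compact convex set $K\subseteq\cU$. The equations
$\partial_t^j(\cL(u)-f)(0)=0$ for $j<m$ determine functions $u_j=\partial_t^ju(0)\in\cH^{m-j}(G)$, $1\le j\le m$. For two such
pairs of data we have
\begin{equation}\label{est:jets}
\sum\nolimits_{j=0}^m\|u_j-\tilde u_j\|_{\cH^{m-j}}\le C\big(\|u_0-\tilde u_0\|_{\cH^m}+|(f-\tilde f)(0)|_{m-1}\big),
\end{equation}
where $C$ depends on $K$ and on bounds for the data in the norms on the right.

{\rm(b)} For any $u_j\in\cH^{m-j}(G)$, $0\le j\le m$, there is $w\in G^m_\Sigma$ with $\partial_t^jw(0)=u_j$ and
$\|w\|_{G^m_\Sigma}\le c\sum_j\|u_j\|_{\cH^{m-j}}$.
\end{lem}
\begin{proof}
(a) The equations read $u_{j+1}=\chi(u_0)^{-1}(\partial_t^jf(0)-Mu_j+q_j)$. Here $q_j$ is a sum of products of components
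$\phi(\cdot,u_0)u_{i_1}\cdots u_{i_s}$, where $\phi$ is a derivative of order $p$ of $\chi$ or $\sigma$, all $i_r\le j$, and
$p+\sum_r(i_r-1)_+\le j$. By the mean value formula, $u_0\mapsto\phi(\cdot,u_0)$ is Lipschitz on bounded sets from $\cH^m$ to
$\cH^{m-1-p}_\ul$. The same holds for $\chi^{-1}$ with $p=0$. The claim follows by induction from \eqref{est:prod} with $l=m-1$.

(b) Extend $u_j$ to $\RR^3$, and choose $\psi_j\in C_c^\infty(\RR)$ with $\psi_j(s)=s^j/j!$ near $0$. With
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ we set
\[
\hat w(t,\xi)=\sum\nolimits_{j=0}^m\langle\xi\rangle^{-j}\psi_j(t\langle\xi\rangle)\,\hat u_j(\xi).
\]
Differentiation in $t$ gives the initial values and the bound in $G^m$. The Fourier transform in time of the $j$th summand is
$\langle\xi\rangle^{-j-1}\hat\psi_j(\omega/\langle\xi\rangle)\hat u_j(\xi)$. Its norm in $\cH^{m+1/2}(\RR^4)$ is therefore at most
$c\|u_j\|_{\cH^{m-j}}$, and the trace theorem gives the bound in $\cH^m(\Gamma)$.
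\end{proof}

The data $(u_0,f,g)\in\cH^m(G)\times\cH^m(\Omega)\times\cH^m(\Gamma)$ are \emph{compatible} if the range of $u_0$ has its closure in
$\cU$ and $\partial_t^j(\cB(u)-g)(0)=0$ for $j<m$, where $\partial_t^iu(0)=u_i$ is taken from part (a). These are the compatibility
conditions of order $m$ in \cite{SS}. A solution satisfies them at every time.

\section{Linear apriori estimates}\label{sec:est}

In this section $A\in W^{1,\infty}(\Omega)$ is symmetric with $A\ge\eta I$, and $L=A\partial_t+M$. If $v$ and $Lv$ are in $L^2(\Omega)$,
then $\int\ph v\dd t\in\cH(\curl)^2$ for each $\ph\in C_c^\infty(J)$. So $v_\tau$ exists as a distribution on $J$ with values in
$\cH^{-1/2}(\Sigma)$, and it depends continuously on $(v,Lv)$. For $0\le k\le m$ we can thus introduce the Hilbert space
\[
Y^k=\{u\in\cH^k(\Omega)\;|\;u_\tau\in\cH^k(\Gamma),\ L\partial^\alpha u\in L^2(\Omega)\text{ for }|\alpha|\le k\}
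\]
with its graph norm. A product $D$ of at most $k$ of the operators $Z_i$, $\partial_j$ has the form $\sum c_\alpha(x)\partial^\alpha$ with
scalar $c_\alpha\in C_b^1$. As $[L,c_\alpha]$ is a bounded matrix function, $u\in Y^k$ satisfies
\begin{equation}\label{est:LD}
\|LDu\|_{L^2(\Omega_t)}\le c\sum\nolimits_{|\alpha|\le k}\|L\partial^\alpha u\|_{L^2(\Omega_t)}+c\,\|u\|_{\cH^k(\Omega_t)}.
\end{equation}
Moreover, for $|I|\le k$ the trace of $Z^Iu$ is given by \eqref{def:trace}, so that $Z^Iu\in Y^0$. Indeed, after testing in time
we deal with fields $v\in\cH^k(G)$ with $Mv\in\cH^k(G)$. Smooth fields are dense among these by the usual translation and
mollification, and for them \eqref{def:trace} is obvious.

\begin{lem}\label{lem:energy}
{\rm(a)} Each $u\in Y^k$ is the limit in $Y^k$ of functions from $Y^k\cap C^\infty(\ol J,\cH^k(G))$. If $u\in G^k$, they also converge
in $G^k$.

{\rm(b)} Each $v\in Y^0$ belongs to $C(\ol J,L^2(G))$, and for $0\le s\le t\le T$
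\begin{equation}\label{eq:energy}
\int_GAv\cdot v\,\Big|_s^t+2\int_s^t\!\int_\Sigma v^1_\tau\cdot(v^2\times\nu)=\int_s^t\!\int_G(2Lv+\partial_tA\,v)\cdot v .
\end{equation}
\end{lem}
\begin{proof}
(a) Multiplication by smooth functions of $t$ preserves $Y^k$. So we may assume that $u$ vanishes near one endpoint, say near $T$.
Extend $u$ by $0$ and $A$ by $A(T)$. Let $u_\ep(t)=\int\varrho(s)u(t+\ep s)\dd s$ with $\varrho\in C_c^\infty(0,1)$ and $\int\varrho=1$. This
operation commutes with $\partial^\alpha$, $M$ and the trace. Friedrichs' lemma in the variable $t$ says that
$A\partial_tv_\ep-(A\partial_tv)_\ep\to0$ in $L^2(\Omega)$ for every $v\in L^2$. With $v=\partial^\alpha u$ we obtain the claim.

(b) If $v$ is smooth in time, \eqref{eq:energy} follows from \eqref{eq:green}. Averaging it over one of the two times gives
$\sup_t\|v(t)\|_{L^2}\le C\|v\|_{Y^0}$. Now use (a).
\end{proof}

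For a constant $\lambda>0$ let $B^\lambda v=v^2\times\nu-\lambda v^1_\tau$. This is the boundary operator for $\zeta=\lambda I$. Its remainders in
\eqref{eq:chain} are denoted by $S_I^\lambda$, and they satisfy \eqref{est:S-lin}.

\begin{prop}\label{prop:L2}
For $u_0\in L^2(G)$, $f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$ there is a unique $u\in Y^0$ with $Lu=f$, $B^\lambda u=g$ and $u(0)=u_0$.
\end{prop}
\begin{proof}
Uniqueness follows from \eqref{eq:energy} and Gronwall's inequality. For $\ph\in C_c^\infty([0,T)\times\ol G)^6$ we set
$L^*\ph=-\partial_t(A\ph)-M\ph$ and $B^*\ph=\ph^2\times\nu+\lambda\ph^1_\tau$. On $(s,T)$ the identity \eqref{eq:energy} becomes
\[
\int_G(A\ph\cdot\ph)(s)+2\lambda\int_s^T\!\!\int_\Sigma|\ph^1_\tau|^2
=2\int_s^T\!\!\int_\Sigma B^*\ph\cdot\ph^1_\tau+\int_s^T\!\!\int_G(2L^*\ph+\partial_tA\,\ph)\cdot\ph .
\]
Hence $\sup_s\|\ph(s)\|_{L^2(G)}+\|\ph^1_\tau\|_{L^2(\Gamma)}\le C(\|L^*\ph\|_{L^2(\Omega)}+\|B^*\ph\|_{L^2(\Gamma)})$. The theorems of
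Hahn--Banach and Riesz then provide $u\in L^2(\Omega)$ and a tangential $e\in L^2(\Gamma)$ such that, for all $\ph$,
\[
\int_\Omega u\cdot L^*\ph+\int_\Gamma e\cdot B^*\ph=\int_\Omega f\cdot\ph+\int_GA(0)u_0\cdot\ph(0)-\int_\Gamma g\cdot\ph^1 .
\]
Test functions supported in $\Omega$ yield $Lu=f$. For $\ph$ vanishing near $t=0$, the definition of the trace turns the identity into
\[
\langle H\times\nu-\lambda e-g,\ph^1\rangle+\langle E_\tau-e,\ph^2\times\nu\rangle=0 .
\]
So $u\in Y^0$ and $B^\lambda u=g$. For general $\ph$, comparison with the polarized form of \eqref{eq:energy} gives $u(0)=u_0$.
\end{proof}

We come to the apriori inequality. It is essential for Section~\ref{sec:local} that its boundary terms have explicit constants.

\begin{thm}\label{thm:est}
Let $0\le k\le m$ and $u\in Y^k$. Then $u\in G^k_\Sigma$. Let $Bv=v^2\times\nu-bv^1_\tau$, where $b\in L^\infty(\Gamma)$ maps each tangent
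plane into itself and satisfies $bh\cdot h\ge\mu_0|h|^2$ on it, with $\mu_0>0$. Set
\[
\cE(t)=|u(0)|_k^2+\sum_{|\alpha|\le k}\|L\partial^\alpha u\|_{L^2(\Omega_t)}^2+(1+\|\partial_tA\|_\infty^2)\,\|u\|_{\cH^k(\Omega_t)}^2 .
\]
There are $c_0,C_0>0$ depending only on $\mu_0$, $\eta$ and $\|A\|_\infty$ such that, for $t\le T$,
\begin{equation}\label{est:main}
c_0|u(t)|_k^2+\mu_0^2\,[u]_{k,t}^2\le\sum_{|I|\le k}\|BZ^Iu\|_{L^2(\Gamma_t)}^2+C_0\,\cE(t).
\end{equation}
With a constant that also depends on $\|\partial_tA\|_\infty$ and $\|b\|_\infty$, we have
\begin{equation}\label{est:main2}
\|u\|_{G^k_\Sigma(\Omega_t)}^2\le C\Big(|u(0)|_k^2+\sum_{|\alpha|\le k}\|L\partial^\alpha u\|_{L^2(\Omega_t)}^2
+\sum_{|I|\le k}\|BZ^Iu\|_{L^2(\Gamma_t)}^2\Big).
\end{equation}
\end{thm}
\begin{proof}
1) Let $v=\partial^\gamma Z^Iu$ with a spatial multi-index $\gamma$ and $|\gamma|+|I|\le k-1$. Since $\Div M=0$, we have
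\begin{equation}\label{eq:ode}
\partial_t(Lv)=L\partial_tv+\partial_tA\,\partial_tv,\qquad
\partial_t\Div_Av=\sum\nolimits_{j=1}^3(L\partial_jv+\partial_tA\,\partial_jv)_{(j)}.
\end{equation}
By \eqref{est:LD}, the functions $Lv$ and $\Div_Av$ thus lie in $\cH^1(J,L^2(G))$. Lemma~\ref{lem:alg} gives
\begin{equation}\label{eq:grad}
\nabla v=P(n,A)\,(Z_1v,Z_2v,Z_3v,Lv-AZ_0v,\Div_Av).
\end{equation}
Here $Z_iv$ is the sum of $\partial^\gamma Z_iZ^Iu$ and a combination, with bounded coefficients, of terms $\partial^{\gamma'}Z^Iu$ with
$|\gamma'|\le|\gamma|$. So we can use \eqref{eq:grad} for an induction on $|\gamma|$, starting from Lemma~\ref{lem:energy}(b). It shows that
all $\partial^\gamma Z^Iu$ with $|\gamma|+|I|\le k$ belong to $C(\ol J,L^2(G))$. Hence $u\in G^k_\Sigma$.

Integrating \eqref{eq:ode}, we next obtain $\|Lv(t)\|_{L^2}^2+\|\Div_Av(t)\|_{L^2}^2\le C\cE(t)$. The same induction now yields
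\begin{equation}\label{est:normal}
|u(t)|_k^2\le C\Big(\sum\nolimits_{|I|\le k}\|Z^Iu(t)\|_{L^2(G)}^2+\cE(t)\Big),\qquad C=C(\eta,\|A\|_\infty).
\end{equation}

2) Let $v=Z^Iu$ with $|I|\le k$. On $\Gamma$ we have
\[
2v^1_\tau\cdot(v^2\times\nu)=2v^1_\tau\cdot(bv^1_\tau+Bv)\ge\mu_0|v^1_\tau|^2-\mu_0^{-1}|Bv|^2 .
\]
We insert this in \eqref{eq:energy}, multiply by $\mu_0$, sum over $I$ and use \eqref{est:LD}. The result is
\[
\mu_0\eta\sum_{|I|\le k}\|Z^Iu(t)\|_{L^2(G)}^2+\mu_0^2\,[u]_{k,t}^2\le\sum_{|I|\le k}\|BZ^Iu\|_{L^2(\Gamma_t)}^2+C\mu_0\,\cE(t).
\]
Together with \eqref{est:normal} it gives \eqref{est:main}. Estimate \eqref{est:main2} follows from Gronwall's inequality, the formula
$v^2\times\nu=Bv+bv^1_\tau$ and \eqref{def:trace}.
\end{proof}

\section{Linear regularity}\label{sec:lin}

Now let $A\in F^m$ be symmetric with $A\ge\eta I$, and let $B=B^\lambda$. Suppose that $u,Lu\in\cH^k(\Omega)$ and $u_\tau\in\cH^k(\Gamma)$ for
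some $k\le m$. We have $L\partial^\alpha u=\partial^\alpha Lu-[\partial^\alpha,A]\partial_tu$ and $BZ^Iu=Z^IBu+S^\lambda_I(u)$. By \eqref{est:mult}, the function
$u$ lies in $Y^k\subseteq G^k_\Sigma$. From \eqref{est:main2}, \eqref{est:S-lin} and Gronwall's inequality we obtain
\begin{equation}\label{est:lin}
\|u\|_{G^k_\Sigma(\Omega_t)}^2\le C\big(|u(0)|_k^2+\|Lu\|_{\cH^k(\Omega_t)}^2+\|Bu\|_{\cH^k(\Gamma_t)}^2\big).
\end{equation}
It is convenient to express the linear compatibility conditions by an approximate solution $w$.

\begin{thm}\label{thm:reg}
Let $0\le k\le m$, $f\in\cH^k(\Omega)$, $g\in\cH^k(\Gamma)$ and $w\in G^k$. Assume that
\[
\partial_t^j(Lw-f)(0)=0,\qquad\partial_t^j(Bw-g)(0)=0\qquad\text{for }0\le j<k.
\]
Then the solution $u\in Y^0$ of $Lu=f$, $Bu=g$, $u(0)=w(0)$ belongs to $G^k_\Sigma$, and $\partial_t^ju(0)=\partial_t^jw(0)$ for $j\le k$.
\end{thm}
\begin{proof}
The case $k=0$ is Proposition~\ref{prop:L2}. Let $k\ge1$, and let the theorem hold for $k-1$.

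1) \emph{The time derivative.} Starting with $v_0=\partial_tw$, we solve
\[
Lv_{i+1}=\partial_tf-\partial_tA\,v_i,\qquad Bv_{i+1}=\partial_tg,\qquad v_{i+1}(0)=\partial_tw(0).
\]
Suppose that $v_i\in G^{k-1}$ and $|(v_i-\partial_tw)(0)|_{k-1}=0$. Then $\partial_tA\,v_i\in\cH^{k-1}(\Omega)$ by \eqref{est:mult}, and
\[
L\partial_tw-(\partial_tf-\partial_tA\,v_i)=\partial_t(Lw-f)+\partial_tA\,(v_i-\partial_tw).
\]
So the induction hypothesis applies with the approximate solution $\partial_tw$. It gives $v_{i+1}\in G^{k-1}_\Sigma$ and
$|(v_{i+1}-\partial_tw)(0)|_{k-1}=0$. For $i\ge1$, estimate \eqref{est:lin} yields
\[
\|v_{i+1}-v_i\|_{G^{k-1}_\Sigma(\Omega_t)}^2\le C\int_0^t|(v_i-v_{i-1})(s)|_{k-1}^2\dd s .
\]
Hence $(v_i)$ converges in $G^{k-1}_\Sigma$ to a solution $v$ of $\partial_t(Av)+Mv=\partial_tf$, $Bv=\partial_tg$. We integrate these equations in
time and use the assumption for $j=0$. This shows that $w(0)+\int_0^tv\dd s$ solves the same problem as $u$, so it equals $u$. Therefore
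\[
u,\ \partial_tu\in G^{k-1}_\Sigma\qquad\text{and}\qquad\partial_t^ju(0)=\partial_t^jw(0)\in\cH^{k-j}(G)\quad\text{for } j\le k.
\]

2) \emph{Tangential derivatives.} Fix $i\in\{1,2,3\}$, and let $\Phi_s$, $|s|\le1$, be the flow of $X_i$. It preserves $G$ and $\Sigma$, and
$\Phi_s-\mathrm{id}=O(s)$ in $C_b^{m+1}$. We put $D_s=D\Phi_s$, $\tilde D_s=\det(D_s)D_s^{-1}$ and $u^s=D_s^T\,u\circ\Phi_s$, where the matrices act on
$E$ and $H$ separately. As $D_s$ maps tangent planes to tangent planes, we have $(u^s)_\tau=\pi D_s^T\,u_\tau\circ\Phi_s$. We regard $B$ as a
matrix function on $\Sigma$. Using \eqref{eq:pull}, we compute
\begin{align*}
Lu^s&=\tilde D_s\,f\circ\Phi_s+\big(AD_s^T-\tilde D_s\,A\circ\Phi_s\big)\,(\partial_tu)\circ\Phi_s,\\
Bu^s&=g\circ\Phi_s+\big(BD_s^T-B\circ\Phi_s\big)\,u_\tau\circ\Phi_s .
\end{align*}
Recall that $h\circ\Phi_s-h=\int_0^s(Z_ih)\circ\Phi_r\dd r$. The two matrices in large parentheses are therefore $O(s)$ in $F^{m-1}$ and in
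$C_b^{m-1}(\Sigma)$, respectively. Likewise, $\tilde D_sf\circ\Phi_s-f$ and $g\circ\Phi_s-g$ are $O(s)$ in $\cH^{k-1}$, and $|(u^s-u)(0)|_{k-1}=O(s)$
by step~1). Estimate \eqref{est:lin} at level $k-1$ now shows that $u^s-u=O(s)$ in $G^{k-1}_\Sigma$.

Since $D_s^T-I$ and $\pi D_s^T-\pi\circ\Phi_s$ are $O(s)$ in $C_b^{m-1}$, the plain difference quotients of $u$ and $u_\tau$ along $\Phi_s$ are
bounded in $\cH^{k-1}(\Omega)$ and $\cH^{k-1}(\Gamma)$. Letting $s\to0$, we infer that $Z_iu\in\cH^{k-1}(\Omega)$ and $Z_iu_\tau\in\cH^{k-1}(\Gamma)$. In
particular, $u_\tau\in\cH^k(\Gamma)$.

3) \emph{The full gradient.} By the previous steps and $Mu=f-A\partial_tu$, the functions
\[
W=(Z_1u,Z_2u,Z_3u,Mu),\qquad \Div_A\partial_tu=\Div f-\sum\nolimits_{j=1}^3(\partial_jA\,\partial_tu)_{(j)}
\]
belong to $L^2(J,\cH^{k-1}(G))$. Split $P(n,A)=(P_1,P_2)\in F^m$ accordingly. Lemma~\ref{lem:alg} for $\partial_tu$ reads
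$\partial_t\nabla u=P_1\partial_tW+P_2\Div_A\partial_tu$, that is,
\[
\partial_t(\nabla u-P_1W)=P_2\Div_A\partial_tu-(\partial_tP_1)W .
\]
(For $k=1$ we compute in $\cH^{-1}(G)$. This is legitimate because $u\in C^1(\ol J,L^2(G))$, and $P_1$ is a Lipschitz function of $t$ with
values in $\cH^2_\ul$, which multiplies $\cH^{-1}(G)$.) The right-hand side lies in $L^2(J,\cH^{k-1}(G))$, and
$(\nabla u-P_1W)(0)\in\cH^{k-1}(G)$ since $u(0)\in\cH^k(G)$. Integration in time yields $\nabla u\in L^2(J,\cH^{k-1}(G))$. With step~1) we obtain
$u\in\cH^k(\Omega)$, and so $u\in Y^k\subseteq G^k_\Sigma$.
\end{proof}

\section{Local existence and uniqueness}\label{sec:local}

Let $u$ and $v$ solve \eqref{eq:maxwell} with inhomogeneities $(f,g)$ and $(\tilde f,\tilde g)$, and let $w$ be a third function. From
\eqref{eq:chain} we obtain
\begin{equation}\label{eq:diff}
\begin{aligned}
L_v\partial^\alpha(v-w)&=\partial^\alpha(\tilde f-f)+Q_\alpha(v)-Q_\alpha(u)+L_u\partial^\alpha(u-w)+(\chi(u)-\chi(v))\partial_t\partial^\alpha w,\\
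B_vZ^I(v-w)&=Z^I(\tilde g-g)+S_I(v)-S_I(u)+B_uZ^I(u-w)+(B_u-B_v)Z^Iw .
\end{aligned}
\end{equation}
The choice $w=u$ gives uniqueness and Lipschitz dependence.

\begin{lem}\label{lem:unique}
Let the solutions $u$ and $v$ take values in a compact convex set $K\subseteq\cU$, with $|u(t)|_m,|v(t)|_m\le R$ on $J$. Assume that one of
them satisfies $\mu\ge\mu_0>0$ on $J$. Then
\[
\|v-u\|_{G^{m-1}_\Sigma}\le C(K,R,\mu_0)\big(|(v-u)(0)|_{m-1}+\|\tilde f-f\|_{\cH^{m-1}(\Omega)}+\|\tilde g-g\|_{\cH^{m-1}(\Gamma)}\big).
\]
In particular, an admissible solution coincides with every other solution for the same data.
\end{lem}
\begin{proof}
By symmetry, let $\mu(v(t))\ge\mu_0$. Take $w=u$ and $|\alpha|,|I|\le m-1$ in \eqref{eq:diff}. At time $t$, the last terms are bounded in $L^2$ by
$C\|(v-u)(t)\|_\infty|u(t)|_m\le C|(v-u)(t)|_{m-1}$. The differences of the remainders obey the same bound by Lemma~\ref{lem:rem}(a). We
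conclude by \eqref{est:main2} for $L_v$ and $B_v$ and by Gronwall's inequality. For equal data, Lemma~\ref{lem:jets}(a) gives
$|(v-u)(0)|_{m-1}=0$.
\end{proof}

\begin{thm}\label{thm:local}
Let $K_0\subseteq\cU$ be compact and $r,\mu_0>0$. There is $T_0=T_0(K_0,r,\mu_0)\in(0,1]$ with the following property. Let $T\le T_0$, and let
$(u_0,f,g)$ be compatible data such that $u_0$ takes values in $K_0$, $\mu(u_0)\ge2\mu_0$ and
\[
\sum\nolimits_{j=0}^m\|u_j\|_{\cH^{m-j}(G)}+\|f\|_{\cH^m(\Omega)}+\|g\|_{\cH^m(\Gamma)}\le r .
\]
Then \eqref{eq:maxwell} has an admissible solution on $[0,T]$.
\end{thm}
\begin{proof}
1) Choose $\kappa>0$ and a compact convex set $K\subseteq\cU$, depending only on $K_0$ and $\mu_0$, such that all states $v$ with
$\|v-u_0\|_\infty\le\kappa$ take values in $K$ and satisfy $\mu(v)\ge\mu_0$. Let $\Lambda>\mu_0$ bound $|\beta_v|$ for states with values in $K$. We set
$\lambda=\Lambda^2/\mu_0$ and $q=1-\mu_0/\lambda\in(0,1)$. For $\|v-u_0\|_\infty\le\kappa$ and tangential $h$ it follows that
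\begin{equation}\label{est:zar}
|(\beta_v-\lambda)h|^2\le(\Lambda^2-2\lambda\mu_0+\lambda^2)|h|^2=q\lambda^2|h|^2 .
\end{equation}
Let $c_0$ and $C_0$ be the constants of Theorem~\ref{thm:est} for $B^\lambda$, for $\|A\|_\infty\le\sup_{G\times K}|\chi|$, and for both $k=0$ and $k=m$.
We define
\[
\cN_k(v)^2=\sup\nolimits_{t\le T}\big(c_0|v(t)|_k^2+\lambda^2[v]_{k,t}^2\big),
\]
\[
\cK=\{v\in G^m_\Sigma\;|\;\cN_m(v)\le R,\ \partial_t^jv(0)=u_j\text{ for }j\le m\}.
\]
By Lemma~\ref{lem:jets}(b), the set $\cK$ is not empty if $R$ exceeds a fixed multiple of $r$. Its elements satisfy
$\|v(t)-u_0\|_\infty\le C(R)T$, and we take $T$ so small that this is at most $\kappa$.

For $\hat u\in\cK$ we consider the linear problem
\begin{equation}\label{eq:iter}
L_{\hat u}u=f-\sigma(\hat u)\hat u,\qquad B^\lambda u=g+B^\lambda\hat u-\cB(\hat u),\qquad u(0)=u_0 .
\end{equation}
We have $\chi(\hat u)\in F^m$, and the right-hand sides lie in $\cH^m$ by \eqref{est:mult}, \eqref{eq:chain} and Lemma~\ref{lem:rem}(a). If we insert
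$\hat u$ for $u$, the defects are $\cL(\hat u)-f$ and $\cB(\hat u)-g$. By compatibility, their time derivatives of order less than $m$ vanish at
$t=0$. Theorem~\ref{thm:reg} with $w=\hat u$ thus yields a solution $u=:\Psi(\hat u)\in G^m_\Sigma$ with $\partial_t^ju(0)=u_j$ for $j\le m$.

2) We show that $\Psi$ maps $\cK$ into itself. For $|\alpha|,|I|\le m$ we have
\begin{align*}
L_{\hat u}\partial^\alpha u&=\partial^\alpha f-\partial^\alpha(\sigma(\hat u)\hat u)-[\partial^\alpha,\chi(\hat u)]\partial_tu,\\
B^\lambda Z^Iu&=(\beta_{\hat u}-\lambda)(Z^I\hat u)^1_\tau+Z^Ig+S_I(\hat u)+S_I^\lambda(u-\hat u).
\end{align*}
In each line, the last two terms are bounded in $L^2$ at time $t$ by $C(R)(1+|u(t)|_m)$, due to \eqref{est:mult} and Lemma~\ref{lem:rem}.
Fix $q_1\in(q,1)$. Then \eqref{est:main}, \eqref{est:zar} and Young's inequality imply
\[
\cN_m(u)^2\le q_1R^2+C_1r^2+C(R)\,T\,\big(1+\cN_m(u)^2\big),
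\]
where $C_1$ does not depend on $R$. We fix $R$ so large that also $q_1R^2+C_1r^2<R^2$. For small $T$ we obtain $\cN_m(u)\le R$. By the two
formulas above and \eqref{est:main2}, the set $\Psi(\cK)$ is also bounded in $G^m_\Sigma$.

3) Let $\hat u,\hat v\in\cK$, $\hat d=\hat u-\hat v$ and $d=\Psi(\hat u)-\Psi(\hat v)$. Subtracting the equations \eqref{eq:iter}, we find $d(0)=0$ and
\[
|L_{\hat u}d|\le C(R)|\hat d|\quad\text{on }\Omega,\qquad B^\lambda d=\int_0^1(\beta_{\hat v+s\hat d}-\lambda)\hat d^1_\tau\dd s\quad\text{on }\Gamma .
\]
Hence \eqref{est:main} for $k=0$ and \eqref{est:zar} give
\[
\cN_0(d)^2\le q\,\cN_0(\hat d)^2+C(R)\,T\,\big(\cN_0(\hat d)^2+\cN_0(d)^2\big).
\]
So $\Psi$ is a strict contraction for $\cN_0$ if $T$ is small.

The iterates of any element of $\cK$ therefore converge in $C(\ol J,L^2(G))$, and they are bounded in $G^m_\Sigma$. The limit $u$ belongs to
$\tilde G^m_\Sigma$ by weak$^*$ compactness, and the convergence is uniform by interpolation. Passing to the limit in \eqref{eq:iter}, we see that $u$
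satisfies \eqref{eq:maxwell} and $\|u(t)-u_0\|_\infty\le\kappa$. Finally, \eqref{eq:chain} and Lemma~\ref{lem:rem}(a) show that $u\in Y^m$ for $L=L_u$.
Thus $u\in G^m_\Sigma$ by Theorem~\ref{thm:est}.
\end{proof}

Let compatible data with $\mu(u_0)>0$ be given on a time interval $(0,T')$. For $T'=\infty$ we only require that $f$ and $g$ are in $\cH^m$ on bounded
subintervals. The \emph{maximal existence time} $T_+=T_+(m)\in(0,T']$ is the supremum of all $T$ for which there is an admissible solution on $[0,T]$.
By Lemma~\ref{lem:unique}, these solutions are restrictions of one \emph{maximal solution} $u$ on $[0,T_+)$.

\begin{prop}\label{prop:max}
Suppose that on $[0,T_+)$ the maximal solution takes values in a compact subset of $\cU$, that $\inf_t\mu(u(t))>0$, and that $\sup_t|u(t)|_m<\infty$. Then
$T_+=T'$.
\end{prop}
\begin{proof}
Otherwise Theorem~\ref{thm:local} applies at every initial time $t_1<T_+$ with a time step independent of $t_1$. For $t_1$ close to $T_+$, the new solution
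exists beyond $T_+$. It agrees with $u$ on $[t_1,T_+)$ by Lemma~\ref{lem:unique}, which contradicts the definition of $T_+$.
\end{proof}

\section{Local wellposedness}\label{sec:lwp}

At level $m$ we cannot take $w=u$ in \eqref{eq:diff}, since $\partial_t\partial^\alpha u$ need not be a function. Only a time derivative is missing, so a
regularization in time suffices.

\begin{lem}\label{lem:cont}
Let $u$ be an admissible solution on $[0,T]$ with data $(u_0,f,g)$. Let compatible data $(u_{0,i},f_i,g_i)$ converge to these in
$\cH^m(G)\times\cH^m(\Omega)\times\cH^m(\Gamma)$. Let $v_i$ be corresponding solutions on $[0,T_i]\subseteq[0,T]$ that take values in a fixed compact
subset of $\cU$ and satisfy $|v_i(t)|_m\le R$. Then $\|v_i-u\|_{G^m_\Sigma(\Omega_{T_i})}\to0$ as $i\to\infty$.
\end{lem}
\begin{proof}
By \eqref{est:jets} we have $|(v_i-u)(0)|_m\to0$, and Lemma~\ref{lem:unique} then gives $\|v_i-u\|_{L^\infty(\Omega_{T_i})}\to0$. In particular,
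$\mu(v_i(t))$ has a uniform positive lower bound for large $i$.

Let $\ep>0$. The function $u$ belongs to $Y^m$ for $L=L_u$. Lemma~\ref{lem:energy}(a) provides $w\in Y^m\cap C^\infty(\ol J,\cH^m(G))$ within distance $\ep$
of $u$ in $Y^m$ and in $G^m$. Consider the right-hand sides of \eqref{eq:diff} for $v=v_i$ and $|\alpha|,|I|\le m$, in $L^2(\Omega_t)$ and $L^2(\Gamma_t)$.
The first and last terms tend to $0$ as $i\to\infty$, since $w$ is fixed. The terms with $u-w$ are at most $C\ep$. The differences of the remainders are
controlled by Lemma~\ref{lem:rem}(b). So \eqref{est:main2} for $L_{v_i}$ and $B_{v_i}$ yields
\[
\|v_i-w\|_{G^m_\Sigma(\Omega_t)}^2\le C\ep^2+a_i+C\int_0^t|(v_i-w)(s)|_m^2\dd s\qquad\text{for } t\le T_i,
\]
where $a_i\to0$ and $C$ is independent of $i$ and $\ep$. By Gronwall's inequality, the upper limit of $\|v_i-u\|_{G^m_\Sigma(\Omega_{T_i})}$ is at most
$C\ep$.
\end{proof}

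\begin{thm}\label{thm:lwp}
Let $m\ge3$, and let the assumptions of Section~\ref{sec:aux} hold with {\rm(lin)} or {\rm(nl)}. Let $u_0\in\cH^m(G)$, and let $f\in\cH^m(\Omega_T)$ and
$g\in\cH^m(\Gamma_T)$ for all $T>0$. Assume that these data are compatible and, in case {\rm(nl)}, that $\mu(u_0)>0$. Then $T_+(k)$ does not depend on
$k\in\{3,\dots,m\}$, and the following statements hold.

\smallskip
{\rm(1)} Problem \eqref{eq:maxwell} has a maximal solution $u$, which belongs to $G^m_\Sigma(\Omega_T)$ for all $T<T_+$. Every solution of class
$G^3_\Sigma$ with the same data agrees with $u$ wherever both are defined.

\smallskip
{\rm(2)} If $T_+<\infty$, then
\begin{enumerate}
\item[(a)] the range of $u$ is not contained in any compact subset of $\cU$, or
\item[(b)] $\limsup_{t\nearrow T_+}\|\nabla u(t)\|_{L^\infty(G)}=\infty$, or
\item[(c)] $\liminf_{t\nearrow T_+}\mu(u(t))=0$, which is impossible in case {\rm(lin)}.
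\end{enumerate}

\smallskip
{\rm(3)} Let $0<T<T'<T_+$. There is $\delta>0$ such that all compatible data within distance $\delta$ of $(u_0,f,g)$ in
$\cH^m(G)\times\cH^m(\Omega_{T'})\times\cH^m(\Gamma_{T'})$ have a maximal existence time larger than $T$. The map from these data to the solutions in
$G^m_\Sigma(\Omega_T)$ is continuous. Two such solutions $v$ and $\tilde v$, with data $(v_0,f_1,g_1)$ and $(\tilde v_0,f_2,g_2)$, satisfy
\begin{align*}
\|v-\tilde v\|_{G^{m-1}_\Sigma(\Omega_T)}\le C\Big(&\|v_0-\tilde v_0\|_{\cH^m(G)}+\sum\nolimits_{j=0}^{m-1}\|\partial_t^j(f_1-f_2)(0)\|_{\cH^{m-1-j}(G)}\\
&+\|f_1-f_2\|_{\cH^{m-1}(\Omega_T)}+\|g_1-g_2\|_{\cH^{m-1}(\Gamma_T)}\Big).
\end{align*}
The constant depends only on $G$, $m$, the material laws, $T'$, a bound for $|u(t)|_m$, and positive lower bounds for $\mu(u(t))$ and for the distance of
the range of $u(t)$ to $\partial\cU$, all taken on $[0,T]$.
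\end{thm}
\begin{proof}
1) Assertion (1) follows from Theorem~\ref{thm:local} and from Lemma~\ref{lem:unique}, which we also apply with $m=3$.

2) Let $T_+<\infty$, and suppose that (a), (b) and (c) all fail. Since $f$ is bounded on $\Omega_{T_+}$, the equation shows that $\partial_tu$ is bounded there
too. Hence \eqref{est:main2} holds for $L_u$ and $B_u$ on each $\Omega_t$, $t<T_+$, with a uniform constant. For $T_+/2\le t<T_+$, formula \eqref{eq:chain} and
Lemma~\ref{lem:rem}(c) give
\[
|u(t)|_m^2\le C\Big(|u(0)|_m^2+\|f\|_{\cH^m(\Omega_{T_+})}^2+\|g\|_{\cH^m(\Gamma_{T_+})}^2+\int_0^t|u(s)|_m^2\dd s\Big).
\]
By Gronwall's inequality, $|u(t)|_m$ is bounded on $[0,T_+)$. This contradicts Proposition~\ref{prop:max} and proves (2).

Clearly $T_+(m)\le T_+(k)$ for $3\le k\le m$. If the inequality were strict, $u$ would extend to an admissible solution of class $G^3_\Sigma$ on $[0,T_+(m)]$.
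This would exclude (a), (b) and (c).

3) Choose $\kappa\in(0,1]$, $\mu_0>0$ and a compact convex set $K\subseteq\cU$ such that, for $t\le T$, the inequality $|(v-u)(t)|_m\le\kappa$ forces $v(t)$ to
take values in $K$ and to satisfy $\mu(v(t))\ge\mu_0$. We claim that, for small $\delta$, the maximal solution $v$ for any of the perturbed data exists beyond $T$
and satisfies $|(v-u)(t)|_m<\kappa$ on $[0,T]$.

If not, the claim fails along a sequence of compatible data converging to $(u_0,f,g)$. For large $i$, estimate \eqref{est:jets} shows that the maximal
solutions $v_i$ exist and that $|(v_i-u)(0)|_m<\kappa$. By Proposition~\ref{prop:max}, $v_i$ cannot cease to exist at a time $t\le T$ as long as
$|v_i-u|_m\le\kappa$. So there is a first time $T_i\le T$ with $|(v_i-u)(T_i)|_m=\kappa$. This contradicts Lemma~\ref{lem:cont}.

All these solutions are thus admissible on $[0,T]$ and obey common bounds. Lemma~\ref{lem:cont}, applied at each of them with $T_i=T$, shows the continuity.
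The Lipschitz estimate follows from Lemma~\ref{lem:unique} and \eqref{est:jets}.
\end{proof}

\begin{rem}\label{rem:compare}
Theorem~\ref{thm:lwp} contains Theorem~6.4 of \cite{SS}. In case (lin) every solution is admissible, and the two statements agree up to a translation of the
initial time.

In case (nl), the hypotheses of \cite{SS} bound $|E\times\nu|$ by a number $\tilde\kappa$ for which
\[
z(\tilde\kappa)=\tilde\kappa\,\max\{|\partial_\xi\zeta(x,\xi)|\;|\;x\in\Sigma,\ |\xi|\le\tilde\kappa\}
\]
lies below several thresholds. These have the form $(2C)^{-1/2}$ or are smaller, where $C$ is an unspecified constant from an energy estimate. Such constants
may be enlarged, and the basic one already satisfies $C\ge\eta^{-2}$ because it arises from absorbing $\|g\|\,\|E_\tau\|$ into $\eta\|E_\tau\|^2$. So the
hypotheses give $z(\tilde\kappa)\le\eta/\sqrt2$. Since $\partial_\xi(\zeta\xi)h=\zeta h+(\partial_\xi\zeta\,h)\xi$, we obtain
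\[
\mu(u(t))\ge\eta-z(\tilde\kappa)\ge\eta/4\qquad\text{whenever}\quad\|E(t)\times\nu\|_{L^\infty(\Sigma)}\le\tilde\kappa .
\]
The smallness assumptions of \cite{SS} therefore imply ours, both initially and in part (3). Our alternative (c) implies that smallness is lost, which is the
third alternative there. The definition of $T_+$ in \cite{SS} does not mention admissibility. This makes no difference: a solution can only continue past our
$T_+$ if $\mu$ vanishes at that time, and then the smallness conditions fail on every longer interval.

If $\partial_\xi(\zeta\xi)$ is uniformly positive definite, as for $\zeta=(1+|\xi|^2)I$, then Theorem~\ref{thm:lwp} holds for data of any size and (c) cannot occur.
\end{rem}

\end{document}
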